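# EXACT NON-AXISYMMETRIC GRAVITATIONAL WAVES IN THE RADIAL GAUGE WITH MIXED SLICING

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that the radial gauge with mixed maximal and polar slicing exists in the full non-linear theory, without symmetry. On any finite time interval, every metric close enough to flat space admits these coordinates, regular at the origin and extending to spatial infinity. We also solve the linearised problem by quadratures for all radiative multipoles and both parities. Any finite sum of these waves, taken with small amplitude $a$, differs by $O(a^2)$ from an exact vacuum solution in the same gauge.

## I. Introduction

The radial gauge with mixed slicing was developed by Bardeen and Piran [2] for computing gravitational collapse and its radiation. Sigalotti and Stark [1] tested a non-axisymmetric code in this gauge against linearised waves, which they obtained by rotating Bardeen's even parity axisymmetric solution [3]. Their solution is explicit only for maximal slicing, and they compared it with the code only at large radius. Such a test also presupposes that a non-linear spacetime admits these coordinates.

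That assumption is not evident. The radial gauge makes the coordinate spheres move by inverse mean curvature, which is parabolic outwards. The slicing equation is elliptic near the origin, degenerates at a transition radius, and is parabolic inwards beyond it. In the outer region the pair is the forward-backward system discussed by Bray, Hayward, Mars and Simon [4], for which the usual initial value theory is unavailable. The closest existence result we know is that of Ellithy [5], who constructs polar slices of exterior regions as graphs over the spheres of a given chart. That problem involves neither the radial gauge, nor the transition, nor the origin. We know of no earlier existence proof for the full gauge outside spherical symmetry.

We give that proof for small fields (Theorem 2). We also transform the general transverse-traceless waves of Teukolsky [6] and Rinne [7] to the radial gauge with mixed slicing (Theorem 1). Together these give exact vacuum waves that agree with explicit formulae, including lapse and shift, to $O(a^2)$ at finite radius (Theorem 3).

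## II. Radial gauge and mixed slicing

Let $x$ be Cartesian coordinates on a slice, and put $r=|x|$, $\omega=x/r$, $s=\log r$. A prime denotes $\partial_s=r\partial_r$ and a dot denotes $\partial_t$. The operators $\nabla$, ${\rm div}$, $\Delta$ refer to the unit sphere, and $\Delta_3$ is the flat Laplacian. We write $\lambda=l(l+1)$, and $g_0$ for the Minkowski metric. The conditions on the spatial metric and extrinsic curvature are

$$h_{r\theta}=h_{r\phi}=0,\qquad h_{\theta\theta}h_{\phi\phi}-h_{\theta\phi}^2=r^4\sin^2\theta,\tag{1}$$

$${\rm tr}\,K=(1-C(r))K_r{}^r.\tag{2}$$

We call $C$ *admissible* if it is Lipschitz and non-increasing, $C(0)=1$, $C(|x|)$ is smooth and positive for $r<r_0$, and $C=0$ for $r\ge r_0$. The profile $[1-(r/r_0)^2]^n$ of ref. [1] is admissible for $n\ge1$.

Condition (1) says that $x$ is an eigenvector of the Cartesian matrix $h$, with eigenvalue $A^2=\det h$. Hence (1),(2) are equivalent to

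$$(\det h)\,h^{ij}x_j=x^i,\qquad \Big(h^{ij}-\frac{1-C}{r^2}\frac{x^ix^j}{\det h}\Big)K_{ij}=0.\tag{3}$$

The coefficients here are smooth at the origin. A displacement $Z=r(f\omega+v)$, with $v$ tangential, enters the linearisation of the first equation through

$${\cal L}Z=2(\partial_jZ_j)x-x^j(\partial_jZ+\partial Z_j)=r\,[(4f+2\,{\rm div}\,v)\,\omega-v'-\nabla f].\tag{4}$$

Bounds written $O(r^p)$ include derivatives in $s$, in the angles and in any parameters, up to a finite order. Each use of the next lemma lowers that order by a fixed amount.

**Lemma 1.** *Let $1<p<q$, with $q$ not an integer. Suppose that near the origin $T,Z=O(r^p)$ and*

$$\Delta_3T=P_1+O(r^{q-2}),\qquad {\cal L}Z=P_2+O(r^q),$$

*where $P_1,P_2$ are polynomials and $P_2$ has no terms of degree below two. Then $(T,Z)$ is a polynomial with no terms of degree below two, plus $O(r^q)$. If ${\cal L}Z=0$, then $Z=0$.*

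*Proof.* Write ${\cal L}Z=r(\sigma\omega+\tau)$ with $\tau$ tangential. By (4), $4f'-2\Delta f=\sigma'+2\,{\rm div}\,\tau$. Since $f,v\to0$ at the origin,

$$f=\tfrac14\int_{-\infty}^s e^{(s-\tilde s)\Delta/2}(\sigma'+2\,{\rm div}\,\tau)\,d\tilde s,\qquad v=-\int_{-\infty}^s(\tau+\nabla f)\,d\tilde s.$$

So ${\cal L}Z=O(r^q)$ implies $Z=O(r^q)$, and ${\cal L}$ is injective. It preserves the homogeneous polynomial fields of each degree $d\ge2$, and is therefore bijective on them. Subtracting the preimage of $P_2$ proves the claim for $Z$.

Likewise subtract a polynomial from $T$ to remove $P_1$. Each multipole then satisfies $T_l''+T_l'-\lambda T_l=O(r^q)$. Boundedness excludes the homogeneous solution $r^{-l-1}$. Variation of constants gives $T_l=O(r^q)$, with constants uniform in $l$, apart from a multiple of $r^l$ when $l<q$. These finitely many terms are harmonic polynomials, of degree at least two because $p>1$. ∎

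## III. Linearised gravitational waves of arbitrary multipole and parity

Let $Y$ be any real spherical harmonic of degree $l\ge2$, and let $F_\pm$ be Schwartz functions. Regular solutions $\varphi_\pm Y$ of the scalar wave equation are given by

$$\begin{aligned}\varphi_\pm&=\int_{-1}^1P_l(\mu)F_\pm^{(l+1)}(t+\mu r)\,d\mu\\&=\sum_{n=0}^l\frac{(l+n)!}{2^nn!\,(l-n)!}\,\frac{(-1)^nF_\pm^{(l-n)}(t+r)-(-1)^lF_\pm^{(l-n)}(t-r)}{r^{n+1}}.\end{aligned}\tag{5}$$

Put $\alpha_+=\varphi_+/r^2$ and $\alpha_-=\varphi_-/r$. For even $l$, $\alpha_+$ is the function $a_l$ in eq. (26) of ref. [1].

Let $Y_A=\nabla_AY$, $S_A=\epsilon_A{}^BY_B$ and $S_{AB}=\nabla_{(A}S_{B)}$, and let $Y_{AB}$ be the trace-free part of $\nabla_A\nabla_BY$. The smooth transverse-traceless waves [6,7] have $e_{0\mu}=0$ and orthonormal components

$$e_{rr}=2\alpha_+Y,\qquad e_{rA}=BY_A+\alpha_-S_A,\qquad e_{AB}=-\alpha_+Y\delta_{AB}+EY_{AB}+QS_{AB},\tag{6}$$

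$$B=\frac{2(\alpha_+'+3\alpha_+)}{\lambda},\qquad E=\frac{2(B'+3B-\alpha_+)}{\lambda-2},\qquad Q=\frac{2(\alpha_-'+3\alpha_-)}{\lambda-2}.$$

The last three relations express the vanishing of the divergence. Define

$$f_l=-\frac{\alpha_+}2+\frac{\lambda-12}{4\,r^{\lambda/2}}\int_0^r\rho^{\lambda/2-1}\alpha_+\,d\rho,\qquad w_l=\frac{2f_l-\alpha_+}{\lambda},\qquad z_l=-\int_0^r\alpha_-\frac{d\rho}{\rho}.\tag{7}$$

The slicing enters through one time-independent function $R_l(r)$. For $r<r_0$ it is the solution of $CR_l''+(2-C)R_l'=\lambda R_l$ with $R_l\sim r^l$ at the origin. For $r\ge r_0$ it is $R_l(r_0)(r/r_0)^{\lambda/2}$. With $W=\exp\int 2\,dr/(rC)$, define

$$T_l=-R_l\int_r^\infty U\,d\rho,\qquad U=\begin{cases}\dfrac1{WR_l^2}\displaystyle\int_0^rWR_l\,\frac{1-C}{C}\,\dot\alpha_+\,d\rho,&r<r_0,\\[2ex] r\dot\alpha_+/(2R_l),&r\ge r_0.\end{cases}\tag{8}$$

**Theorem 1.** *For every admissible $C$, the wave $ae$ takes the following form in the gauge (1),(2), to linear order and in orthonormal components:*

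$$A=1+a(\alpha_++f_l+f_l')Y,\qquad N=1+a\dot T_lY,\tag{9a}$$

$$h_{AB}=\delta_{AB}+a[(E+2w_l)Y_{AB}+(Q+2z_l)S_{AB}],\tag{9b}$$

$$g_{tr}=a(r\dot f_l-\partial_rT_l)Y,\qquad g_{tA}=a[(r\dot w_l-T_l/r)Y_A+r\dot z_lS_A].\tag{9c}$$

*The Cartesian components are smooth at the origin and continuous across $r_0$.*

*Proof.* Add the Lie derivative $\pounds_\zeta g_0$ to $e$, where $\zeta=(T,Z)$, $T=T_lY$ and $Z=r(f_lY\omega+w_lY_A+z_lS_A)$. The perturbations are

$$\delta h_{ij}=e_{ij}+2\partial_{(i}Z_{j)},\quad \delta N=\dot T,\quad \delta g_{ti}=\dot Z_i-\partial_iT,\quad \delta K_{ij}=-\tfrac12\dot e_{ij}-\partial_i\partial_jT.$$

Conditions (1) read

$$B+w_l'+f_l=0,\qquad \alpha_-+z_l'=0,\qquad 2f_l-\lambda w_l=\alpha_+.$$

Eliminating $w_l$ gives $2f_l'+\lambda f_l=-\alpha_+'-6\alpha_+$, and (7) solves these equations. Condition (2) reads

$$CT_l''+(2-C)T_l'-\lambda T_l=r^2(1-C)\dot\alpha_+,\tag{10}$$

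which (8) solves by reduction of order. This gives (9).

To justify (8), put $\Lambda=R_l'/R_l$. Then

$$C\Lambda'+(2-C+C\Lambda)\Lambda=\lambda,\qquad CU'+(2+2C\Lambda)U=r(1-C)\dot\alpha_+/R_l.$$

The constants $l$ and $\lambda/2$ are a subsolution and a supersolution of the first equation. Hence $l\le\Lambda\le\lambda/2$, and $R_l$ is positive with a finite limit at $r_0$. Since $C$ is Lipschitz, $\int ds/C$ diverges at $r_0$. The two equations then force $\Lambda\to\lambda/2$ and $U\to r\dot\alpha_+/(2R_l)$ there. So $T_l$ is $C^1$ across $r_0$.

Near the origin, $T=O(r^l)$ solves a uniformly elliptic equation with smooth coefficients, and so is smooth. By (7), $\tilde Z=Z+\frac12e(t,0)x$ is $O(r^2)$, and ${\cal L}\tilde Z=[e-e(t,0)]x$ is smooth. Lemma 1, applied for arbitrarily large $q$, shows that $Z$ is smooth. ∎

The functions $\eta,\xi$ of ref. [1] are the orthonormal components $\delta h_{\phi\phi}$, $\delta h_{\theta\phi}$ in (9b). Thus $A,\eta,\xi$ are independent of $C$ at every radius, to linear order.

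Odd parity also gives an explicit instance of the failure of fall-off anticipated in ref. [1]. Take $l=2$, $F_-$ of compact support, and $t$ beyond that support. Integration by parts in (7) gives

$$z_2(t,\infty)=3\int_0^\infty\rho^{-5}F_-(t-\rho)\,d\rho.$$

This is generally non-zero, so $\eta$ and $\xi$ need not vanish at spatial infinity.

## IV. Estimates for the gauge equations

Fix $\frac12<\delta<1$ and an integer $k\ge6$, and let $C$ be admissible and of class $C^{k+2}$. Let $H^j$ be the Sobolev spaces of the cylinder $\mathbb R_s\times S^2$, and $H^j_{\rm ul}$ their uniformly local versions. Put

$$\varpi=(\cosh s)^{-\delta},\qquad {\cal H}^j=\varpi H^j.$$

We write $\Omega$ for any rotation field, and $D$ for $\Omega$ or $\partial_s$.

The elliptic and parabolic equations gain different amounts of radial regularity, and they are coupled at highest order. To avoid a loss of derivatives we put both unknowns in ${\cal H}^k$, and measure the equations in

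$${\cal Z}={\cal H}^{k-1}+\Delta{\cal H}^k,\qquad {\cal Z}_C={\cal Z}+C\,{\cal H}^{k-2}.\tag{11}$$

These are Banach spaces, with the infimum over decompositions as norm.

**Lemma 2.** *The map $(c,v)\mapsto c\,\Omega\Omega v$ is bounded from $H^{k-1}_{\rm ul}\times{\cal H}^k$ to ${\cal Z}$.*

*Proof.* The weight commutes with $\Omega$, so we may drop it. Let ${\cal Q}=1+\partial_s-\Delta$. Since ${\cal Q}H^k\subset{\cal Z}$, it suffices to bound ${\cal Q}^{-1}(c\,\Omega\Omega v)$ in $H^k$. For $n\le k-1$,

$$D^n(c\,\Omega\Omega v)=\Omega\Omega(c\,D^nv)+\sum(D^{n_1}c)(D^{n_2}v),$$

where $n_1\le k-1$, $n_2\le k$ and $n_1+n_2\le k+1$. Each term of the sum has $n_1\le k-3$ or $n_2\le k-2$, so lies in $L^2$ by Sobolev embedding. Also $c\,D^nv\in H^1$.

The fields $D$ commute with ${\cal Q}$. On frequency $\nu$ and multipole $l$, ${\cal Q}$ has symbol $1+i\nu+\lambda$. Hence ${\cal Q}^{-1}:L^2\to H^1$ and ${\cal Q}^{-1}\Omega\Omega:H^1\to H^1$ are bounded. ∎

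Let $\chi(s)$ be smooth, equal to $1$ for $s\le-1$ and to $0$ for $s\ge0$. Let $\bar f$ be the angular mean of $f$, and define

$$L_1u=Cu''+(2+C)u'+(\Delta+2)u,\qquad L_2f=2f'-\Delta f+2\bar f.\tag{12}$$

**Lemma 3.** *The map $(b,u)\mapsto L_1(\chi\,b\cdot\omega+u)$ is an isomorphism $\mathbb R^3\times{\cal H}^k\to{\cal Z}_C$. The map $L_2$ is an isomorphism ${\cal H}^k\to{\cal Z}$.*

*Proof.* Both maps are bounded. Given $F\in{\cal H}^{k-2}$, put $v=\varpi(\partial_s^2+\Delta-1)^{-1}(F/\varpi)\in{\cal H}^k$. Then

$$CF-L_1v\in\Delta[(C-1)v]+{\cal H}^{k-1}\subset{\cal Z}.$$

So we need only treat sources in ${\cal Z}$, which we do one multipole at a time. Following the method of elliptic regularisation [8], we replace the leading coefficient by $c=C+\epsilon$. All constants below are independent of $0<\epsilon\le1$ and of $l$. Norms are on $\mathbb R_s$, with $\|\cdot\|$ the $L^2$ norm, and $j\le k$.

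*(a) A first order equation.* Let $\beta\ge1$ have $k+1$ bounded derivatives. We claim that

$$cz'+\beta z=F\quad\Longrightarrow\quad\|z\|_{H^j}\lesssim\|F\|_{H^j}.\tag{13}$$

For $j=0$, multiply by $z$ and use $c'\le0$. For $j\ge1$, differentiating $j-1$ times bounds $\|cz^{(j)}\|$ by $\|F\|_{H^{j-1}}+\|z\|_{H^{j-1}}$. Differentiating $j$ times and multiplying by $z^{(j)}$ gives

$$\int[\beta+(j-\tfrac12)c'](z^{(j)})^2\lesssim(\|F\|_{H^j}+\|z\|_{H^{j-1}})\|z^{(j)}\|.$$

Since $C'$ vanishes wherever $C$ does, the square bracket is at least $\frac12-{\rm const}\cdot c^2$. Induction gives (13). A weak limit gives a solution for $\epsilon=0$, and the $j=0$ identity shows that it is unique in $H^1$.

*(b) $L_1$ for $l\ge2$.* Put $u=\varpi v$ and $\vartheta=\varpi'/\varpi=-\delta\tanh s$. After division by $\varpi$ the regularised equation is

$$cv''+\beta v'-(\lambda-d)v=F,$$

where

$$\beta=2+C+2C\vartheta\ge1,\qquad d=2+(2+C)\vartheta+C(\vartheta^2+\vartheta')\le2+3\delta+\delta^2<6.$$

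Let $m$ be the bounded solution of $(cm)'-\beta m=-1$. It is a weighted average of $1/(\beta-c')$, so lies between positive constants. Multiplying the equation by $-mv$ gives

$$\int mc\,v'^2+\int m(\lambda-d)v^2=-\int mFv.$$

The Lax–Milgram lemma now gives a solution, with $\lambda\|v\|\lesssim\|F\|$. Applying (13) to $v'$ gives

$$\|v'\|_{H^j}\lesssim\|F\|_{H^j}+\lambda\|v\|_{H^j}.$$

Differentiating $j$ times and multiplying by $v^{(j)}$ gives

$$\lambda\|v^{(j)}\|\lesssim\|F\|_{H^j}+\|v\|_{H^j}.$$

Using these two inequalities alternately, we obtain by induction

$$\|v'\|_{H^j}+\lambda\|v\|_{H^j}\lesssim\|F\|_{H^j}.\tag{14}$$

Let $\epsilon\to0$. The limiting equation has at most one solution in $H^k$, by the maximum principle.

The squared norm of $H^k$ on the cylinder is equivalent to the sum, over all modes and $j\le k$, of $(1+l)^{2(k-j)}\|v\|^2_{H^j}$. For a source in $\Delta{\cal H}^k$, the second term of (14) bounds this sum. For a source in ${\cal H}^{k-1}$, use the bound $\|v\|_{H^j}\lesssim\|F\|_{H^{j-1}}$ from (14) for $j\ge1$, and $\lambda\|v\|\lesssim\|F\|$ for $j=0$.

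*(c) $L_1$ for $l=0,1$.* Here the source lies in ${\cal H}^{k-1}$. For $l=0$,

$$L_1=(C\partial_s+2)(\partial_s+1).$$

After conjugation by $\varpi$, the first factor is inverted by (a). The second is invertible because $|\vartheta|\le\delta<1$.

For $l=1$, $L_1=(C\partial_s+2+C)\partial_s$. So (a) determines the derivative of the solution in ${\cal H}^{k-1}$. Integrate it inwards from $s=+\infty$. The limit at $s=-\infty$ determines $b$, and the remainder lies in ${\cal H}^k$ by Young's convolution inequality.

*(d) $L_2$.* On each multipole, $f=\varpi v$ gives $2v'+(\tilde\lambda+2\vartheta)v=F$, where $\tilde\lambda=\max(\lambda,2)$. The coefficient of $v$ is at least $(1-\delta)\tilde\lambda$. There is thus a unique solution in $L^2$. Differentiating and multiplying by $v^{(j)}$ gives (14) with $\tilde\lambda$ in place of $\lambda$, and we sum as before. ∎

## V. Generation of the non-linear coordinates

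Fix $t_1>0$ and $\frac12<\kappa<1$. On the region ${\cal D}=\{(y^0,y):|y^0|\le t_1+1+|y|/2\}$ define

$$\|e\|_J=\max_{n\le J}\ \sup_{\cal D}\,(1+|y|)^{\kappa+n}|\partial^ne|.$$

In this section $e$ is any symmetric tensor. No field equations are assumed.

**Theorem 2.** *For each $j\ge2$ there is an integer $J$ with the following property. Let $C$ be admissible and of class $C^J$. Then there is $a_0>0$ such that, whenever $\|e\|_J\le1$ and $|a|\le a_0$, the metric $g=g_0+ae$ admits a $C^{j+1}$ embedding $\Phi:[-t_1,t_1]\times\mathbb R^3\to{\cal D}$ such that:*

*(i) $\Phi(t,0)=(t,0)$, each slice is a spacelike graph over $\mathbb R^3$, and the lapse is $1+O(a)$ uniformly;*

*(ii) $\Phi^*g$ satisfies (1) and (2) at all radii;*

*(iii) on each compact set, including those containing the origin,*

$$\Phi^*g=g_0+a(e+\pounds_\zeta g_0)+O(a^2)\quad\text{in }C^j,$$

*uniformly in $e$, where $\zeta$ depends linearly and boundedly on $e$.*

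*Proof.* Take $\frac12<\delta<\kappa$. We choose $k$, and then $J$, large in terms of $j$.

*Step 1: the equations.* For small $b\in\mathbb R^3$ let $I_bx=(b\cdot x,x)$, and put

$$M=I_b\,[I_b^Tg(t,0)I_b]^{-1/2}.$$

This maps Euclidean space isometrically onto the plane $y^0=b\cdot y$ with the metric $g(t,0)$. We seek the slice labelled $t$, together with its spheres, in the form

$$X(s,\omega)=(t,0)+r\big\{(0,\omega)+\chi\,[M\omega-(0,\omega)]+(u,f\omega)\big\},\qquad V=(u,f)\in({\cal H}^k)^2.\tag{15}$$

Let $\nu$ be the outward unit normal of the sphere $S_r$ within the slice, and $H$ its mean curvature. Put $A=g(\partial_rX,\nu)$ and $\mu=\log(|S_r|/4\pi r^2)$. We shall solve ${\cal E}_1={\cal E}_2=0$, where

$${\cal E}_1=r\,[{\rm tr}_{S_r}K+CK(\nu,\nu)],\qquad {\cal E}_2=rAH-2+\mu.\tag{16}$$

The term $\mu$ fixes the normalisation of $r$.

Both $K$ and $H$ are linear in the second derivatives of $X$. Only $K(\nu,\nu)$ contains second derivatives that are not purely angular. Hence

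$${\cal E}_1=\sum c\,\Omega\Omega V+C\sum c\,DDV+{\cal R}_1,\qquad {\cal E}_2=\sum c\,\Omega\Omega V+{\cal R}_2+\mu.\tag{17}$$

The various coefficients $c$ and the remainders ${\cal R}_i$ are regular functions of $s,\omega,b,g(t,0),V,DV,g(X)$ and $r\Gamma(X)$, where $\Gamma$ denotes the Christoffel symbols. They are uniformly bounded with their derivatives.

Put $g_*=\chi g(t,0)+(1-\chi)g_0$. Regard $g(X)-g_*$ and $r\Gamma(X)$ as functions of $s,\omega,a,t$ and the braced vector in (15). They and their derivatives are bounded by a multiple of $\min(r,r^{-\kappa})$, which lies in $\varpi L^2$. So both belong to ${\cal H}^{k-1}$.

Outside $-1\le s\le0$, the ${\cal R}_i$ and $\mu$ vanish when $V$, $DV$, $g(X)-g_*$ and $r\Gamma$ all vanish, since $X$ then describes concentric round spheres in a flat hyperplane. Thus ${\cal R}_i,\mu\in{\cal H}^{k-1}$, while $c\in H^{k-1}_{\rm ul}$.

The space $H^{k-1}_{\rm ul}$ is a Banach algebra acting on ${\cal H}^{k-1}$ and ${\cal H}^{k-2}$. By Lemma 2, $({\cal E}_1,{\cal E}_2)$ therefore maps small $(a,b,V)$ into ${\cal Z}_C\times{\cal Z}$. For $J$ large it has any prescribed number of continuous derivatives in $(a,t,b,V)$, bounded uniformly in $e$.

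*Step 2: solution.* At $a=b=V=0$ both equations hold. A time displacement $T=ru$ gives $\delta K_{ij}=-\partial_i\partial_jT$, and hence $\delta{\cal E}_1=-L_1u$. A radial displacement $rf$ gives

$$\delta A=f+f',\qquad r\,\delta H=-2f-\Delta f,\qquad \delta\mu=2\bar f,$$

and hence $\delta{\cal E}_2=L_2f$. The cross terms vanish by time reflection.

By Lemma 3 the derivative with respect to $(b,u,f)$ is an isomorphism. The implicit function theorem gives a unique small solution $(b,V)$, differentiable to high order in $(a,t)$. It vanishes at $a=0$, so it and its time derivatives are $O(a)$.

The first variation of area shows that $2+\mu'$ is the mean of $rAH$ over $S_r$. So ${\cal E}_2=0$ gives $\mu'=-\mu$. Since $\mu$ is bounded as $s\to-\infty$, it vanishes. Thus $rAH=2$.

*Step 3: the angular coordinates.* Write $X'=rA\nu+\beta^A\partial_AX$. As for ${\cal R}_i$, the field $\beta^A$ lies in ${\cal H}^{k-1}$, with norm $O(a)$. It is therefore integrable in $s$, together with its derivatives. Solve

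$$\psi'=-\beta(s,\psi),\qquad \psi(-\infty,\cdot)={\rm id}.$$

By Gronwall's inequality, the $\psi(s,\cdot)$ are diffeomorphisms of $S^2$ uniformly close to the identity, and $\psi-{\rm id}=O(r^\delta)$ near the origin. Define $\Phi(t,r\omega)=X(s,\psi(s,\omega))$.

The radial lines are now orthogonal to the spheres. Along them the logarithm of the area element has $s$-derivative $rAH=2$. Its ratio to the Euclidean area element is therefore constant, and equals $1$ because $M$ is an isometry. This proves (1), and ${\cal E}_1=0$ is (2).

*Step 4: the origin.* So far $\Phi=(t,0)+Mx+O(r^{1+\delta})$. We improve this by successively shifting the weight, as in the theory of conical points [9]. Make an affine change of the spacetime coordinates, depending on $(a,t)$, so that the centre is at $0$, $g=g_0$ there, and $Mx=(0,x)$. Write $\Phi=(T,x+Z)$. Equations (3) become

$${\cal L}Z={\cal N}x,\qquad \Delta_3T={\cal N}^{ij}\partial_i\partial_j(T,Z)+{\cal N}_0.\tag{18}$$

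The ${\cal N}$'s are regular functions of $x$, $(T,Z)$ and $\partial(T,Z)$. The coefficients ${\cal N}^{ij}$ vanish when all these arguments vanish, and ${\cal N}=O(|\Phi|+|\partial(T,Z)|^2)$.

Suppose $(T,Z)=P+O(r^p)$, where $p\ge1+\delta$ and $P$ is a polynomial with no terms of degree below two. This holds initially with $P=0$. The first derivatives are $O(r^\delta)$. Replacing $(T,Z)$ by $P$ therefore changes the right sides of (18) by $O(r^{p+\delta})$ and $O(r^{p+\delta-2})$ respectively.

After this replacement the right sides have Taylor expansions in $x$, and the first starts at degree two or higher. Lemma 1 then replaces $p$ by any non-integer $q$ between $p+\frac12$ and $p+\delta$. After a number of steps depending only on $j$, we have $p>j+3$.

These estimates also hold for derivatives in $(a,t)$. Hence $\Phi$ is $C^{j+3}$ jointly in $(a,t,x)$, with bounds on compact sets that are uniform in $e$. This proves (ii).

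*Step 5: the lapse.* The spatial part of $\Phi(t,\cdot)$ has derivative uniformly close to the identity, so is a diffeomorphism of $\mathbb R^3$. Each slice is thus a graph $y^0=\tau_t(y)$, with $|\partial\tau_t|\lesssim|a|(1+r)^{-\delta}$, and

$$\dot\tau_t=\dot X^0-\dot X^i\partial_i\tau_t.$$

This is $1+O(a)$ on bounded sets. At large radius it is $1+r\dot u+O(a^2r^{1-2\delta})$, so it remains to bound $\Psi=r\dot u$.

Differentiate ${\cal E}_1=0$ in $t$, in the region where $C=\chi=0$. Apart from $-L_1\dot u$, each term is either a product of two factors $O(ar^{-\delta})$, or is $O(ar^{-1-\kappa})$. Hence

$$2\Psi'+\Delta\Psi=G,\qquad \|G\|_{H^2(S^2)}\lesssim|a|(r^{1-2\delta}+r^{-\kappa}).$$

The right side is integrable in $s$. The $l=0$ part of $\Psi$ is therefore $O(a)$. Since $\Psi=o(r)$, the remaining part is $-\frac12\int_s^\infty e^{(\tilde s-s)\Delta/2}(G-\bar G)\,d\tilde s$, which is also $O(a)$. Thus $\dot\tau_t=1+O(a)$ everywhere. The slices are disjoint, $\Phi$ is an embedding, and (i) follows.

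*Step 6: the expansion.* Taylor's theorem in $a$ gives the formula in (iii), with $\zeta=(T,Z)=\partial_a\Phi|_{a=0}$. This field solves the linearised gauge conditions. By construction,

$$T\in r(\chi\,\mathbb R^3\cdot\omega+{\cal H}^k),\qquad Z_i=-\tfrac12e_{ij}(t,0)x^j+O(r^2).\tag{19}$$

By Lemmas 3 and 1 these properties determine $\zeta$. It is therefore linear in $e$, and it is bounded by Step 4. ∎

## VI. The exact wave solution

**Theorem 3.** *Let $j$, $J$, $C$ and $t_1$ be as in Theorem 2, and let $e$ be any finite sum of the waves (6). For all sufficiently small $a$ there is an exact vacuum metric on $[-t_1,t_1]\times\mathbb R^3$ that satisfies (1),(2) and has $C^j$ Cartesian components. On every compact set it differs from the corresponding superposition (9) by $O(a^2)$ in $C^j$.*

*Proof.* We first construct a vacuum metric $g_a$ on ${\cal D}$ with

$$\|g_a-g_0-ae\|_J\lesssim a^2.\tag{20}$$

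This uses the known linearisation stability of flat space [10] and evolution on boost regions [11]. We recall the argument in order to obtain the stated norm.

Let $\hat h_{ij}=\delta_{ij}+ae_{ij}(0,\cdot)$, and let $\sigma$ be the $\hat h$-trace-free part of $-\frac a2\dot e(0,\cdot)$. Seek data

$$h=(1+\varphi)^4\hat h,\qquad K=(1+\varphi)^{-2}(\sigma+\mathbb Lw),$$

where $\mathbb L$ is the conformal Killing operator of $\hat h$. The constraints are

$${\rm div}_{\hat h}(\sigma+\mathbb Lw)=0,\qquad 8\Delta_{\hat h}\varphi-R(\hat h)(1+\varphi)+|\sigma+\mathbb Lw|^2(1+\varphi)^{-7}=0.$$

At $a=0$ their linearisations are the flat vector and scalar Laplacians. For $0<\kappa<1$ these are isomorphisms of the weighted Hölder spaces $C^{n+2,1/2}_{-\kappa}\to C^{n,1/2}_{-\kappa-2}$. Since $e$ is transverse and traceless, $\varphi=w=0$ solves the constraints up to $O(a^2)$. The implicit function theorem gives an exact solution with $\varphi,w=O(a^2)$, for any fixed $n$.

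Evolve these data in harmonic coordinates, with initial lapse $1$ and shift $0$. The wave $e$ solves the linearised harmonic equations, and the Cauchy data of $g_a-g_0$ differ from those of $ae$ by $O(a^2)$.

For data small in a high Sobolev norm on a ball $|y-y_*|\le R$, the local theory of quasilinear wave equations gives a solution on the cone $|y-y_*|+\frac98|y^0|\le R$, bounded by the size of the data. The difference $g_a-g_0-ae$ solves a wave equation with quadratic source, so the energy estimate bounds it by $O(a^2)$.

Apply this once to a large ball about the origin. Then apply it to each ball with $|y_*|\ge6(t_1+1)$ and $R=\frac78|y_*|$, rescaled to unit size. The equations are invariant under this rescaling. The rescaled data are $O(a|y_*|^{-\kappa})$, and the difference is $O(a^2|y_*|^{-\kappa})$. The cones cover ${\cal D}$, the solutions agree on overlaps by uniqueness, and the harmonic condition propagates. Sobolev embedding gives (20).

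Now apply Theorem 2 to $g_a$, absorbing a fixed constant into $a$. By (20) and the linearity in (iii),

$$\Phi^*g_a=g_0+a(e+\pounds_\zeta g_0)+O(a^2),$$

where $\zeta$ is the field associated with $e$. Its spatial part agrees with that of Theorem 1, by (19) and Lemma 1.

By Lemma 3 its time component contains only the multipoles present in $e$. On each of these it differs from (8) by a solution of the homogeneous form of (10) that is continuous, regular at the origin, and $o(r)$ at infinity. Such a solution is a multiple of $R_l$. Since $R_l$ grows like $r^{\lambda/2}$, the multiple is zero. ∎

The rotated Gaussian waves of ref. [1] are special cases, because a rotated Legendre polynomial is a spherical harmonic of the same degree. For sufficiently smooth $C$, Theorem 3 allows a code to be compared with (9) throughout its grid, with a continuum error $O(a^2)$.

The threshold $a_0$ depends on $t_1$, $j$ and $C$, and we have not computed it. Theorems 2 and 3 cover the profile $[1-(r/r_0)^2]^n$ for $n>J$, whereas the value $n=2.5$ used in ref. [1] is covered only by Theorem 1. The results concern the continuum equations and do not establish the stability of any particular difference scheme.
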